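\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Hthree}{\mathbb{H}^3}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PGL}{\operatorname{PGL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem*{maincor}{Corollary \ref{four}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{There is only one mixed-platonic knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

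\begin{document}

\begin{abstract}
A hyperbolic $3$-manifold is mixed-platonic if it is tiled by regular ideal tetrahedra and octahedra, with both shapes present. Chesebro, Chu, DeBlois, Hoffman, Mondal and Walsh proved that mixed-platonic knot complements have no hidden symmetries, and asked whether there are any besides that of $12n706$. We prove that there are none. It follows that exactly four knot complements in $S^3$ decompose into regular ideal polyhedra.
\end{abstract}

\maketitle

\section{Introduction}

Four hyperbolic knots in $S^3$ are known whose complements can be cut into regular ideal polyhedra. The figure-eight knot complement is made of two tetrahedra \cite{Thurston}, and the complement of each of the two knots of Aitchison--Rubinstein \cite{AR} is made of two dodecahedra. These three examples are \emph{platonic}, in that only one kind of polyhedron is used. Theorems of Reid \cite{Reid} and Hoffman \cite{HoffDodec} show that no other knot complement is platonic. The fourth knot is $12n706$, studied by Boyd, whose complement is made of six tetrahedra and two octahedra.

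Chesebro, Chu, DeBlois, Hoffman, Mondal and Walsh \cite{MP} gave the name \emph{mixed-platonic} to manifolds that use more than one kind of regular ideal polyhedron. Their motivation came from \emph{hidden symmetries}, that is, isometries between finite covers that are not lifts of symmetries. The platonic knot complements have these, and Neumann--Reid \cite{NR} asked whether any other knot complement does. (Further examples have since been found by DeBlois--Gharagozlou--Hoffman \cite{DGH}.) The main theorem of \cite{MP} is that a mixed-platonic knot complement never has hidden symmetries. It leaves open how many such complements there are. Question 7.1 of \cite{MP} asks whether there are any besides that of $12n706$, and even whether there are infinitely many. Our main result classifies them.

\begin{mainthm}
Up to mirror image, $12n706$ is the only mixed-platonic knot in $S^3$.
\end{mainthm}

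This completes the classification begun by Reid and Hoffman.

\begin{maincor}
Exactly four hyperbolic knot complements in $S^3$ decompose into regular ideal polyhedra: those of the figure-eight knot, the two dodecahedral knots, and $12n706$.
\end{maincor}

The main theorem of \cite{MP} is also a consequence, see Corollary \ref{comm}. The proof there starts from an order-three rotation of the cusp, which a hidden symmetry would supply, and so reduces to three tilings of the plane. Without that rotation there are infinitely many tilings to consider, and no a priori bound on the number of polyhedra. We treat them all at once by counting arguments. No computer calculation is needed.

Section \ref{defs} recalls what we use from \cite{MP}, chiefly the \emph{peripheral tiling} of a horosphere by unit squares and triangles. Section \ref{basic} reviews the fact, also from \cite{MP}, that a meridian is either \emph{short}, of length $\sqrt{2+\sqrt3}$, or \emph{long}, of length $2+\sqrt3$. It then divides the tetrahedra of a mixed-platonic knot complement into two classes, even and odd. In Section \ref{short} we show that a short meridian determines the peripheral tiling, and that this tiling determines the knot group (Proposition \ref{rigid}).

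The long meridian takes more work. Section \ref{long} encodes the possible peripheral tilings by periodic sequences of the digits $0,1,2$. Its main result, Proposition \ref{patches}, lists the polygons that adjacent triangles can form and gives three linear relations among their numbers. In Section \ref{elim} we obtain inequalities among the same numbers from the way that tetrahedra fit together in $\Hthree$. The relations force equality throughout, and the equality case is impossible. The proof of Theorem \ref{main} ends that section, and Section \ref{questions} records what remains open.

\section{Definitions and known results}\label{defs}

All tilings and decompositions in this paper are face-to-face. Statements from \cite{MP} are numbered as in its arXiv version.

\begin{definition}
A finite-volume hyperbolic $3$-manifold $M=\Hthree/\Gamma$ is \emph{mixed-platonic} if $\Gamma$ preserves a tiling $\PP$ of $\Hthree$ by regular ideal tetrahedra and octahedra in which both shapes occur. A knot in $S^3$ is mixed-platonic if its complement is.
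\end{definition}

\begin{example}\label{boyd}
The knot $12n706$ is mixed-platonic. See \cite[Example 2.6]{MP} and \cite[\S7.1]{GHH}.
\end{example}

\begin{fact}\label{known}
Let $M=\Hthree/\Gamma$ be mixed-platonic, with tiling $\PP$.
\begin{enumerate}
\item \cite[Lemma 3.6]{MP} There is a $\Gamma$-invariant packing by horoballs $B_v$, one at each ideal vertex $v$ of $\PP$, such that the tiles with vertex $v$ cut $\partial B_v$ into equilateral triangles and squares of side $1$. The horoballs at the two ends of an edge of $\PP$ are tangent.
\item \cite[Proposition 3.8]{MP} If $M$ has one cusp, then the commensurator of $\Gamma$ preserves $\PP$.
\end{enumerate}
\end{fact}

The tiling $\TT_v$ of $\partial B_v$ in (1) is the \emph{peripheral tiling} at $v$. Its tiles, edges and vertices correspond to the tiles, faces and edges of $\PP$ incident to $v$. We call the triangle cut out by a tetrahedron its \emph{link} at $v$. The dihedral angles are $60^\circ$ and $90^\circ$, so an edge of $\PP$ lies in six tetrahedra, or in four octahedra, or in three tetrahedra and two octahedra.

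\begin{definition}
A face or edge of $\PP$ is \emph{inner} if every tile containing it is a tetrahedron. A side of a triangle of $\TT_v$ is \emph{inner} if it is shared with another triangle. A \emph{cluster} is a maximal set of tetrahedra connected through inner faces. A \emph{patch} is a maximal set of triangles of some $\TT_v$ connected through inner sides.
\end{definition}

Thus the links of the tetrahedra in a cluster are partitioned into patches, and the interior vertices of these patches are the ends of the inner edges of the cluster. Each vertex of a tetrahedron lies on all faces but one, which gives the following rule. It is also the basis of \cite[Propositions 4.4 and 4.7]{MP}.

\begin{fact}\label{links}
If a tetrahedron has $j$ inner faces, then $j$ of its links have $j-1$ inner sides, and the other $4-j$ have $j$ inner sides.
\end{fact}

From now on, $M=\Hthree/\Gamma$ denotes a mixed-platonic \emph{knot complement}, and $\infty$ is an ideal vertex of $\PP$ in the upper half-space model. The group $\Gamma$ is generated by the conjugates of a meridian. It is transitive on the ideal vertices, so every $\TT_v$ is a copy of $\TT=\TT_\infty$. The stabilizer $\Lambda$ of $\infty$ acts on $\TT$ as a lattice of translations.

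A nontrivial element of $\Gamma$ has no fixed point in $\Hthree$. It therefore preserves no finite nonempty set of tiles. Nor does it preserve an edge, since it would fix the point of tangency on that edge. So each tetrahedron of $M$ contributes exactly four triangles to the torus $\TT/\Lambda$, and each edge of $M$ contributes exactly two vertices. The $\Gamma$-orbits of patches correspond to the $\Lambda$-orbits of patches of $\TT$.

\section{Basic results}\label{basic}

Put $\zeta=e^{\pi i/6}$ and $\OO=\ZZ[\zeta]$. The first result is \cite[Proposition 3.11 and Remark 3.12]{MP}, and its key step goes back to Reid--Walsh \cite{RW}. We give the proof because the next lemma uses its set-up.

\begin{prop}\label{meridian}
The horosphere $\partial B_\infty$ can be identified isometrically with $\CC$ so that $0$ is a vertex of $\TT$, every edge of $\TT$ is parallel to a power of $\zeta$, and a meridian acts by $z\mapsto z+m$, where
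\[ m=1+\zeta\qquad\text{or}\qquad m=2+\zeta+\zeta^{-1}=2+\sqrt3. \]
\end{prop}

We call the meridian \emph{short} in the first case and \emph{long} in the second.

\begin{proof}
Place a face of $\PP$ at $(\infty,0,1)$, so that $\partial B_\infty$ has height $1$. To each face of $\PP$ with ordered vertices $(u,v,w)$, associate the M\"obius map $g$ taking $(\infty,0,1)$ to $(u,v,w)$. Reordering the vertices multiplies $g$ on the right by an element of $\PGL_2(\ZZ)$. Passing to an adjacent face $(u,v,w')$ of the same tile multiplies $g$ on the right by $z\mapsto\zeta^kz$, where $k=\pm2$ for a tetrahedron and $k=\pm3$ for an octahedron. Hence every such $g$ lies in $\PGL_2(\OO)$. In particular $\Gamma<\PGL_2(\OO)$, and the meridian at $\infty$ translates by some $m\in\OO$.

If $m$ belonged to a maximal ideal of $\OO$, then all conjugates of the meridian, and so all of $\Gamma$, would be trivial modulo that ideal. But an element taking $\infty$ to $0$ has a zero diagonal entry and is not trivial modulo any maximal ideal. So $m$ is a unit, and has the form $\zeta^k(1+\zeta)^j$. Its length is $(2+\sqrt3)^{j/2}$.

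By Adams \cite{Adams}, a nontrivial translation of a maximal cusp has length at least $1$, with equality only for the figure-eight knot complement. That manifold has less volume than a regular ideal octahedron, so $j\geq1$. By the Six Theorem \cite{Agol,Lackenby}, filling a slope of length greater than $6$ gives a manifold with infinite fundamental group, so $j\leq2$. Since $(1+\zeta)^2=\zeta(2+\sqrt3)$, it remains only to rotate the coordinate by a power of $\zeta$.
\end{proof}

Call an edge of $\TT$ parallel to $\zeta^k$ \emph{even} or \emph{odd} according to the parity of $k$. The sides of a triangle all have the same parity, and adjacent sides of a square have opposite parities. This division is standard for square--triangle tilings of the plane; see for instance \cite[\S2]{CD}. For a knot complement it extends over the whole manifold.

\begin{lemma}\label{parity}
The parity of the edges of $\TT$ extends to a $\Gamma$-invariant labeling of the faces of $\PP$ as even or odd. The faces of a tetrahedron all have the same parity, and adjacent faces of an octahedron have opposite parities.
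\end{lemma}

\begin{proof}
The determinant is a homomorphism $\PGL_2(\OO)\to\OO^\times/(\OO^\times)^2$. Label a face by $\det g$, with $g$ as in the previous proof. This does not depend on the order of the vertices, because $-1$ is a square in $\OO$. The label is unchanged between faces of a tetrahedron, and is multiplied by the non-square $\zeta$ between adjacent faces of an octahedron. So it takes two values. It is $\Gamma$-invariant because $\Gamma$ is generated by conjugates of a translation. The parity of the edges of $\TT$ obeys the same rules, so the two labelings agree once the values are suitably named.
\end{proof}

We may therefore speak of even and odd tetrahedra, clusters and patches. Every patch of an even cluster is $\Gamma$-equivalent to an even patch of $\TT$, and likewise for odd clusters.

Let $\phi$ be the projection of $\OO=\ZZ[\zeta^2]\oplus\zeta\,\ZZ[\zeta^2]$ onto its first summand. Applied to the displacement of an edge path, $\phi$ gives the sum of the even steps.

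\begin{lemma}\label{path}
Suppose that $\TT$ has an even triangle. Then $\TT$ has a bi-infinite edge path that is invariant under translation by $m$. Its steps in one period are $1,\zeta$ if the meridian is short, and are $1,1,\zeta,\zeta^{-1}$ in some order if the meridian is long.
\end{lemma}

\begin{proof}
The vertices of $\TT$ lie in $\OO$. Extend $\phi$ affinely from the vertices over each tile. The resulting map $\Phi\colon\CC\to\CC$ satisfies $\Phi(z+\lambda)=\Phi(z)+\phi(\lambda)$ for $\lambda\in\Lambda$. It is a translation on each even triangle, and it collapses squares to segments and odd triangles to points. Integrate its Jacobian over $\CC/\Lambda$. For an oriented basis $\alpha,\beta$ of $\Lambda$, we find that the signed area spanned by $\phi(\alpha)$ and $\phi(\beta)$ is the total area of the even triangles of $\TT/\Lambda$, which is not zero. Hence $\{\lambda\in\Lambda:\phi(\lambda)\in\mathbb R\}$ has rank at most one. It contains the primitive element $m$, so it equals $\ZZ m$.

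No angle of $\TT$ exceeds $90^\circ$, so an edge leaves every vertex in one of the directions $\zeta^{-1},1,\zeta$. Following such edges in $\TT/\Lambda$ until a vertex repeats, we find a simple closed edge path. Its class
\[ \lambda=n_0+n_1\zeta+n_{-1}\zeta^{-1}, \]
where $n_k$ counts the steps $\zeta^k$, has positive real part. It is thus nonzero, and hence primitive. Since $\phi(\lambda)=n_0$ is real, $\lambda=m$. This determines the $n_k$, as $1,\zeta,\zeta^{-1}$ are linearly independent over $\mathbb Q$.
\end{proof}

\section{Knots with a short meridian}\label{short}

A \emph{zigzag} is a bi-infinite path whose steps are alternately $1$ and $\zeta$. When a zigzag is translated by $\zeta^3$, its edges of direction $1$ sweep out squares, and its edges of direction $\zeta$ sweep out rhombi made of two triangles. We call this band of tiles an \emph{$L$-layer}. Translating by $\zeta^4$ instead exchanges the roles of the two directions, and gives an \emph{$R$-layer}. Layers can be stacked in any order; these stacks also appear in \cite{Lattices}. Let $\BB$ be the stack $\cdots LLRRLLRR\cdots$, shown in Figure \ref{figB}.

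\begin{figure}[ht]
\begin{tikzpicture}[scale=0.7,rotate=-15]
\foreach \k in {0,1,2,3,4}{
\begin{scope}[shift={(1.866*\k,0.5*\k)}]
\filldraw[fill=black!12] (1,0)--(1.866,0.5)--(1.866,2.5)--(1,2)--cycle;
\filldraw[fill=black!12] (0,2)--(1,2)--(0,3.732)--(-1,3.732)--cycle;
\draw (0,0)--(1,0)--(1,2)--(0,2)--cycle;
\draw (0,1)--(1,1);
\draw (1.866,0.5)--(1,1)--(1.866,1.5)--(1,2);
\draw (0,2)--(0.5,2.866)--(-0.5,2.866)--(0,3.732);
\draw (1,2)--(1.866,2.5)--(0.866,4.232)--(0,3.732)--cycle;
\draw (0.5,2.866)--(1.366,3.366);
\draw[very thick] (0,0)--(1,0)--(1.866,0.5);
\end{scope}}
\end{tikzpicture}
\caption{Four layers of $\BB$, drawn with $m$ horizontal. The patches are shaded and one zigzag is bold.}
\label{figB}
\end{figure}

\begin{lemma}\label{LLRR}
If the meridian is short, then every tetrahedron has exactly two inner faces, and there is an isometry from $\TT$ to $\BB$ that carries the meridian to translation by $1+\zeta$.
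\end{lemma}

\begin{proof}
The change of coordinate $z\mapsto\zeta\bar z$ fixes $m=1+\zeta$ and exchanges the parities. So we may assume that $\TT$ has an even triangle, and then Lemma \ref{path} gives a zigzag. The angles above it are alternately $150^\circ$ and $210^\circ$. An angle of $150^\circ$ is filled by one square and one triangle. By $m$-invariance, the edges of one direction therefore carry squares and those of the other carry triangles. This leaves a gap of $60^\circ$ in each angle of $210^\circ$, which is filled by another triangle. Thus an $L$- or $R$-layer lies above the zigzag. Repeating this, starting from $\Lambda$-translates of the zigzag arbitrarily far down, shows that $\TT$ is a periodic stack of layers.

Every triangle in a layer is adjacent to a square and to a triangle of that layer, so it has one or two inner sides. By Fact \ref{links}, every tetrahedron has exactly two inner faces, and exactly half of the triangles of $\TT/\Lambda$ have just one inner side. In particular both kinds of layer occur. A maximal run of $r$ layers of the same kind gives patches that are rows of $2r$ triangles. In such a row, only the two end triangles have just one inner side. So the average of $r$ over the patches of $\TT/\Lambda$ is $2$.

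It now suffices to exclude $r=1$. Suppose that a patch at $v$ consists of the links of just two tetrahedra, with common face $vxy$. The second inner face of each tetrahedron is then the one opposite $v$, which contains the edge $xy$. So four consecutive tiles around $xy$ are tetrahedra. This is impossible, because every vertex of $\TT$ lies in a square and hence in at most three triangles.
\end{proof}

\begin{prop}\label{rigid}
Any two mixed-platonic knot complements with short meridians are isometric. If $\Hthree/\Gamma$ is one of them, then every isometry preserving its tiling $\PP$ normalizes $\Gamma$.
\end{prop}

\begin{proof}
Each patch of $\BB$ is a parallelogram with sides $1$ and $2$. We first note:
\begin{quote}
$(*)$ A copy of $\BB$, together with its translations $\pm m$, is determined by any one of its patches.
\end{quote}
Indeed, $\pm m$ is the sum of a short side of the patch and the unit normal to its long sides, both directed from one long side toward the other. The patch, the two squares along one long side, and their translates by $\ZZ m$ make up two layers of the same kind. The pattern $LLRR$ then determines all other layers.

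Let $\Hthree/\Gamma$ and $\Hthree/\Gamma'$ have short meridians and tilings $\PP$ and $\PP'$. A tile with a vertex at $\infty$ is determined by its cross-section there. By Lemma \ref{LLRR} we may therefore assume, after moving $\PP'$ by an isometry, that the two tilings have the same tiles at $\infty$. We claim that if they have the same tiles at $v$, and $vw$ is an edge, then they have the same tiles at $w$.

Every vertex of $\BB$ lies in a triangle, so $vw$ lies in a tetrahedron. Since each tetrahedron has two inner faces, this one belongs to a bi-infinite sequence $(T_j)$ of tetrahedra of $\PP$ in which $T_{j-1}$ and $T_{j+1}$ are the two neighbors of $T_j$. At each step of the sequence one ideal vertex is lost and one is gained. Each vertex stays for exactly four consecutive terms, because each patch is a row of four triangles. We can thus write
\[ T_j=[v_j,v_{j+1},v_{j+2},v_{j+3}], \]
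where $v_j$ and $v_{j+4}$ are mirror images in the plane through $v_{j+1},v_{j+2},v_{j+3}$. Four consecutive terms determine the order of their vertices, and hence the whole sequence. The same holds in $\PP'$, and the four terms containing $v$ are common to both tilings. So the two sequences coincide. The peripheral tilings at $w$ then share a patch, and the claim follows from $(*)$.

By connectedness, $\PP=\PP'$. By $(*)$ again, the meridians of $\Gamma$ and $\Gamma'$ at each ideal vertex agree up to inversion. They generate the two groups, so $\Gamma=\Gamma'$. For the last assertion, apply this final step to $\Gamma'=g\Gamma g^{-1}$, where $g$ preserves $\PP$.
\end{proof}

\section{Classifying peripheral tilings with a long meridian}\label{long}

Throughout this section, $m=2+\sqrt3$.

\begin{lemma}\label{haseven}
The tiling $\TT$ has an even triangle.
\end{lemma}

\begin{proof}
Suppose not. A vertex with two non-adjacent squares and three triangles has triangles of both parities, so there is no such vertex. The edges separating squares from triangles therefore form disjoint straight lines, which must be parallel. It follows that $\TT$ is a union of parallel columns, each a row of squares or a row of triangles. The only even edges are those that cross the columns of squares. As $\phi(m)=2$ is a sum of even steps, these edges are horizontal and the columns are vertical. Their widths are $1$ and $\sqrt3/2$, so there are two columns of each kind per period $m$.

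If the two kinds alternate, every triangle has exactly two inner sides, contrary to Fact \ref{links}. Otherwise every square is adjacent to exactly one triangle. Each vertex of an octahedron then lies on exactly one face that is shared with a tetrahedron, so the octahedron has two such faces and they are opposite. Opposite faces have opposite parities by Lemma \ref{parity}. Hence there is an even tetrahedron, a contradiction.
\end{proof}

We now name the polygons that will occur as patches; see Figure \ref{figpatches}. The polygon $F_j$ consists of $j$ triangles.
\begin{itemize}
\item $F_1,F_2,F_3,F_4$ are obtained from a triangle by attaching triangles to $0,1,2,3$ of its sides.
\item $F_6$ is a regular hexagon of six triangles. Attaching a triangle to one side gives $F_7$, and attaching triangles to two opposite sides gives $F_8$.
\item A \emph{strip} is a finite row of triangles between two parallel lines at distance $\sqrt3/2$.
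\item For $r\geq1$, the hexagon $H_r$ is formed by gluing two strips of $2r+1$ triangles along their longest sides. It has $r$ interior vertices, which lie in a row.
\end{itemize}

\begin{figure}[ht]
\begin{tikzpicture}[x={(0.62cm,0cm)},y={(0.31cm,0.537cm)},line join=round]
\begin{scope}
\draw (0,0)--(1,0)--(0,1)--cycle;
\node at (2,-3) {$F_1$};
\end{scope}
\begin{scope}[xshift=1.4cm]
\draw (0,0)--(1,-1)--(1,0)--(0,1)--cycle;
\draw[ultra thick] (0,0)--(1,0);
\node at (2,-3) {$F_2$};
\end{scope}
\begin{scope}[xshift=2.8cm]
\draw (0,0)--(2,0)--(1,1)--(0,1)--cycle;
\draw[ultra thick] (0,1)--(1,0)--(1,1);
\node at (2.5,-3) {$F_3$};
\end{scope}
\begin{scope}[xshift=4.8cm]
\draw (0,0)--(2,0)--(0,2)--cycle;
\draw[ultra thick] (0,1)--(1,0)--(1,1)--cycle;
\node at (2.5,-3) {$F_4$};
\end{scope}
\begin{scope}[xshift=6.8cm]
\draw (0,0)--(1,-1)--(2,-1)--(2,0)--(1,1)--(0,1)--cycle;
\draw (0,0)--(2,0) (1,-1)--(1,1) (2,-1)--(0,1);
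\node at (2.5,-3) {$F_6$};
\end{scope}
\begin{scope}[xshift=8.8cm]
\draw (0,0)--(1,-1)--(2,-1)--(2,0)--(0,2)--cycle;
\draw (0,0)--(2,0) (1,-1)--(1,1) (2,-1)--(0,1);
\draw[ultra thick] (0,1)--(1,1);
\node at (2.5,-3) {$F_7$};
\end{scope}
\begin{scope}[xshift=10.8cm]
\draw (0,0)--(2,-2)--(2,0)--(0,2)--cycle;
\draw (0,0)--(2,0) (1,-1)--(1,1) (2,-1)--(0,1);
\draw[ultra thick] (0,1)--(1,1) (1,-1)--(2,-1);
\node at (2.5,-3) {$F_8$};
\end{scope}
\begin{scope}[xshift=2.6cm,yshift=-3.1cm]
\draw (0,0)--(3,0)--(2,1)--(0,1)--cycle;
\draw (0,1)--(1,0)--(1,1)--(2,0)--(2,1);
\node at (2.5,-2) {a strip};
\end{scope}
\begin{scope}[xshift=6.8cm,yshift=-3.1cm]
\draw (0,0)--(1,-1)--(4,-1)--(4,0)--(3,1)--(0,1)--cycle;
\draw (0,0)--(4,0);
\foreach \k in {1,2,3}{\draw (\k,-1)--(\k,1) (\k+1,-1)--(\k-1,1);}
\node at (3,-2) {$H_3$};
\end{scope}
\end{tikzpicture}
\caption{Top: the even patches. The bold edges are \emph{chords}, that is, inner sides with both ends on the boundary. Bottom: odd patches.}
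\label{figpatches}
\end{figure}

At a vertex where an even patch has angle $120^\circ$, the other tiles are two squares and one odd triangle.

\begin{prop}\label{patches}
Suppose that the meridian is long.
\begin{enumerate}
\item Every even patch is one of $F_1,F_2,F_3,F_4,F_6,F_7,F_8$. Every odd patch is a strip or a hexagon $H_r$.
\item In $\TT/\Lambda$, let $f_j$ be the number of even patches $F_j$, let $s$ be the number of odd strips with at least two triangles, and let $h$ be the number of odd hexagons. Then
\begin{align}
f_1+2f_2&=f_3+2f_6+f_7,\label{rel1}\\
s&=f_1+f_6+f_7+f_8,\label{rel2}\\
2h&=f_3+f_4.\label{rel3}
\end{align}
\item At an obtuse vertex of an even patch $F_2$, the odd triangle has no inner side. At an obtuse vertex of an even patch $F_7$ or $F_8$ that lies on a side of length $2$, the odd triangle has an inner side.
\end{enumerate}
\end{prop}

\begin{proof}
Call a path as in Lemma \ref{path} a \emph{front}. One exists by Lemma \ref{haseven}. A period of a front consists of a step $\zeta$, a \emph{plateau} of $p$ horizontal steps, a step $\zeta^{-1}$, and a \emph{valley} of $2-p$ horizontal steps, where $p\in\{0,1,2\}$. We call the two non-horizontal edges its \emph{ramps}.

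\smallskip
\emph{The two moves.} Consider the tiles just above a front. If $p=2$, the ramps meet at an angle of $120^\circ$, so both carry triangles. If $p<2$, the angles along the valley are $150^\circ$ at its ends and $180^\circ$ in between. The former hold a square and a triangle, and the latter holds two squares or three triangles. So the valley edges all carry tiles of one shape, and both ramps carry tiles of the other shape. Exactly one of the following moves therefore applies; see Figure \ref{figmoves}.

\begin{itemize}
\item \emph{Odd move.} The ramps carry odd triangles, and the valley carries $2-p$ squares between the vertical sides of these triangles. Passing over these tiles gives a new front. Its valley is the old plateau, and its plateau has length $2-p$.
\item \emph{Even move.} Here $p<2$, the ramps carry squares, and the valley carries a row of even triangles. Above the plateau the squares leave one angle of $60^\circ$ if $p=0$, or two angles of $120^\circ$ if $p=1$. So the plateau also carries a row of even triangles. Passing over all of these tiles gives a new front, whose plateau has length $p+1$.
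\end{itemize}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.05,line join=round]
\begin{scope}
\filldraw[fill=black!12] (1,0.5)--(1.866,0)--(1.866,1)--cycle;
\filldraw[fill=black!12] (2.866,0)--(3.732,0.5)--(2.866,1)--cycle;
\draw (1.866,1)--(2.866,1);
\draw[ultra thick] (0,0.5)--(1,0.5)--(1.866,0)--(2.866,0)--(3.732,0.5);
\end{scope}
\begin{scope}[xshift=6cm]
\filldraw[fill=black!12] (0,0.5)--(1,0.5)--(1.5,1.366)--(-0.5,1.366)--cycle;
\filldraw[fill=black!12] (1.866,0)--(2.866,0)--(2.366,0.866)--cycle;
\draw (0,0.5)--(0.5,1.366)--(1,0.5);
\draw (1.5,1.366)--(2.366,0.866)--(3.232,1.366)--(3.732,0.5);
\draw[ultra thick] (0,0.5)--(1,0.5)--(1.866,0)--(2.866,0)--(3.732,0.5);
\end{scope}
\end{tikzpicture}
\caption{The odd move (left) and the even move (right) on one period of a front with $p=1$.}
\label{figmoves}
\end{figure}

Each front in $\TT$ determines the next, and there are finitely many fronts modulo $\Lambda$. So some front is eventually followed by its translate under an element $\lambda\in\Lambda\setminus\ZZ m$. Translating by multiples of $\lambda$, we see that all of $\TT$ is swept out by a bi-infinite periodic sequence of moves. Both kinds of move occur, since there is an even triangle and three even moves cannot be consecutive. Replacing $\Lambda$ by its finite-index subgroup $\langle m,\lambda\rangle$ multiplies all counts of bounded patches by the index. It is thus enough to prove (2) for one period of the sequence.

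Let $c_k\in\{0,1,2\}$ be the length of the plateau just after the $k$th odd move. Just before this move the plateau has length $2-c_k$. Hence the number of even moves between the $k$th and $(k+1)$st odd moves is
\[ 2-c_k-c_{k+1}\ \geq\ 0. \]

\smallskip
\emph{Even patches.} Between odd moves $k-1$ and $k$, the plateau widens from $c_{k-1}$ to $2-c_k$. It then becomes the valley, which narrows to $c_{k+1}$ before odd move $k+1$. The even triangles swept out in this way form two trapezoids, possibly degenerate. They have a common base of length $2-c_k$, and their other bases have lengths $c_{k-1}$ and $c_{k+1}$. Let $E_k$ be their union. If $E_k$ contains a triangle, it is bordered by squares and so is a patch. Every even patch arises in this way, for a unique $k$, up to translation by $\ZZ m$. Up to reversal, the possible triples are as follows.
\[
\begin{array}{c|ccccccc|c}
c_{k-1}c_kc_{k+1}&011&010&102&002&101&001&000&020,\ 111,\ 202\\ \hline
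E_k&F_1&F_2&F_3&F_4&F_6&F_7&F_8&\text{no triangles}
\end{array}
\]
Count the places where a $0$ and a $1$ are adjacent in the sequence $(c_k)$. Counting from the $1$'s gives $f_1+2f_2$, and counting from the $0$'s gives $f_3+2f_6+f_7$. This proves \eqref{rel1}.

\smallskip
\emph{Odd patches.} Modulo $m$, the $k$th odd move passes over two triangles. They have $c_k$ squares between them, so they share their vertical side exactly when $c_k=0$. Their upper sides are shared with the triangles of the next odd move exactly when $c_k+c_{k+1}=2$. Cut the sequence wherever $c_k+c_{k+1}<2$. Since even moves occur, the resulting blocks are finite. They are of three kinds.
\begin{itemize}
\item A block $11\cdots1$ of length $r$ gives two strips of $r$ triangles. If $r\geq2$, the $E_k$ at its two ends are copies of $F_1$.
\item A block $0$ gives one strip of two triangles. The corresponding $E_k$ is $F_6$, $F_7$ or $F_8$.
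\item A block $0202\cdots0$ with $r\geq1$ twos gives a hexagon $H_r$. Each of the $E_k$ at its two ends is $F_3$ or $F_4$.
\end{itemize}
This finishes the proof of (1). Every even patch other than an $F_2$ is mentioned exactly once in this list, which gives \eqref{rel2} and \eqref{rel3}.

Finally, the obtuse vertices in (3) are the ends of the common base of the trapezoids of $E_k$. The odd triangles there belong to the $k$th odd move. If $E_k=F_2$, then $c_k=1$ is a block by itself, and each of these triangles is a whole patch. If $E_k=F_7$ or $F_8$, then $c_k=0$, and their vertical sides are inner.
\end{proof}

\section{Eliminating the long meridian}\label{elim}

The main result of this section is the following.

\begin{prop}\label{nolong}
No mixed-platonic knot complement has a long meridian.
\end{prop}

Until its proof is complete, we assume that the meridian is long and keep the notation of Proposition \ref{patches}. The six tetrahedra around an inner edge will be called its \emph{wheel}.

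\subsection{Odd clusters}
Let $t_j$ be the number of odd tetrahedra of $M$ with exactly $j$ inner faces.

\begin{lemma}\label{odd}
We have $s\geq2h+\frac32t_1$.
\end{lemma}

\begin{proof}
The odd triangles with exactly one inner side are the end triangles of the strips counted by $s$. Fact \ref{links} gives $2s=3t_1+2t_2$, so it suffices to prove $t_2\geq2h$.

Let $e$ be an inner edge of an odd cluster, and let $u$ be one of its ends. Let $I_u$ be the set of tetrahedra in the wheel of $e$ whose link at $u$ has three inner sides. In $\TT_u$, the edge $e$ appears as an interior vertex of some $H_r$. A triangle at this vertex has three inner sides exactly when it has a second interior vertex. According as the vertex has $0$, $1$ or $2$ interior neighbors, $I_u$ is thus
\begin{equation}\label{forms}
\text{empty,\quad an adjacent pair,\quad or the complement of an opposite pair.}
\end{equation}
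The sum of $|I_u|$ over the interior vertices of $H_r$ is $4(r-1)$, so the sum of $2-\frac12|I_u|$ is $2$. Summing over the odd inner edges $e=uu'$ of $M$, we obtain
\begin{equation}\label{hcount}
2h=\sum_e\Bigl(4-\tfrac12|I_u|-\tfrac12|I_{u'}|\Bigr).
\end{equation}

No two sets of the forms \eqref{forms} are complementary, and all have even size. So the symmetric difference $I_u\mathbin{\triangle}I_{u'}$ has at most four elements, and
\[ 6-|I_u\cup I_{u'}|=6-\tfrac12\bigl(|I_u|+|I_{u'}|+|I_u\mathbin{\triangle}I_{u'}|\bigr)\geq4-\tfrac12|I_u|-\tfrac12|I_{u'}|. \]
The left side counts the tetrahedra of the wheel whose only inner faces are the two containing $e$. Such a tetrahedron determines $e$, so the sum of the left side over all $e$ is at most $t_2$. Now \eqref{hcount} gives $t_2\geq2h$.
\end{proof}

\subsection{Even clusters}
Give each even patch a \emph{charge}, as follows.
\[
\begin{array}{c|ccccccc}
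\text{patch}&F_1&F_2&F_3&F_4&F_6&F_7&F_8\\ \hline
\text{charge}&1&2&-1&0&-2&-1&0
\end{array}
\]
By \eqref{rel1}, the total charge on $\TT/\Lambda$ is zero. A \emph{cap} on a tetrahedron or a wheel is a tetrahedron of $\PP$ attached to one of its boundary faces. The remaining vertex of the cap is its \emph{apex}.

\begin{lemma}\label{even}
Every even cluster is of one of two types.
\begin{enumerate}
\item[(I)] A tetrahedron with three caps. Its patches are three $F_1$'s, three $F_3$'s and one $F_4$.
\item[(II)] A wheel with two caps, attached to distinct, non-adjacent tetrahedra of the wheel. Its patches are two $F_1$'s, two $F_2$'s, four $F_3$'s, and two patches from among $F_6,F_7,F_8$.
\end{enumerate}
\end{lemma}

\begin{proof}
We will divide the even patches, $\Gamma$-equivariantly, into finite groups of nonnegative charge.

\smallskip
\emph{Clusters with no inner edge.} The patches of such a cluster are among $F_1,\dots,F_4$, and they will form one group. Suppose that a non-backtracking path of tetrahedra in the cluster crosses three inner faces. The first and third of these faces each share an edge with the second, so all three have a common ideal vertex. The patch at that vertex then contains a non-backtracking path of triangles crossing three inner sides. None of $F_1,\dots,F_4$ has such a path.

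The adjacency graph of the cluster is therefore a star. That is, the cluster is a central tetrahedron with $j$ caps, for some $0\leq j\leq4$. The patch at each apex is $F_1$. The patch at a central vertex lying on $i$ capped faces is $F_{i+1}$. This gives the following table.
\[
\begin{array}{c|l|c}
j&\text{patches}&\text{charge}\\ \hline
0&4F_1&4\\
1&2F_1+3F_2&8\\
2&2F_1+2F_2+2F_3&4\\
3&3F_1+3F_3+F_4&0\\
4&4F_1+4F_4&4
\end{array}
\]
The charge is nonnegative, and it is zero only for type (I).

\smallskip
\emph{Clusters with an inner edge.} These may be infinite, and we will form one group for each inner edge $e=uu'$. Write the wheel of $e$ as $T_i=[u,u',v_i,v_{i+1}]$, for $i\in\ZZ/6$. Each $T_i$ can carry a cap containing $u$ and a cap containing $u'$. The patch at $u$ is $F_6$, $F_7$ or $F_8$, according as $0$, $1$ or $2$ caps contain $u$. In the last case those caps lie on opposite tetrahedra. The same holds at $u'$.

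Each of these two patches has just one interior vertex, so the edges $uv_i$ and $u'v_i$ are not inner. The face $uu'v_i$ therefore appears as a chord of the patch at $v_i$, between the links of $T_{i-1}$ and $T_i$. Every chord in Figure \ref{figpatches} cuts off a single triangle. Hence $T_{i-1}$ and $T_i$ do not both carry caps. The figure also shows that the patch at $v_i$ is $F_2$ if neither has a cap, is $F_3$ if one has a single cap, and is $F_4$, $F_7$ or $F_8$ if one has two caps.

It follows that at most two of the $T_i$ carry caps. For if three did, they would be alternate tetrahedra of the wheel. Two of them would carry caps containing the same end of $e$, and these two would not be opposite.

There are three possibilities for a $T_i$ that carries caps.
\begin{enumerate}
\item[(a)] It has one cap. The patches at $v_i$ and $v_{i+1}$ are $F_3$'s.
\item[(b)] It has two caps, and $v_iv_{i+1}$ is not inner. The patches at $v_i$ and $v_{i+1}$ are $F_4$'s.
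\item[(c)] It has two caps, and $v_iv_{i+1}$ is inner. Then $T_i$ and its caps belong to the wheel of $v_iv_{i+1}$.
\end{enumerate}
In cases (a) and (b), the links of a cap at $v_i$ and $v_{i+1}$ have only one inner side. Every face of the cap contains one of these two vertices. So the cap has just one inner face, and the patch at its apex is $F_1$. Consequently the cluster is the union of its wheels and their caps of kinds (a) and (b).

The group of $e$ consists of the patches at $u$ and $u'$, those patches at the $v_i$ that have no interior vertex, and the patches at the apexes in cases (a) and (b). Every patch of the cluster lies in such a group, and we check that it lies in only one. A patch with an interior vertex belongs only to the group of the corresponding edge. Any other patch in the group of $e$ comes from tetrahedra $T_i$ not of kind (c), or from their caps. These $T_i$ have no inner edge except $e$, and these caps have no other neighboring tetrahedron, so the patch determines $e$.

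If the wheel has no caps, the charge of its group is $2(-2)+6\cdot2=8$. Each cap raises the charge at $u$ or $u'$ by $1$. Taking account also of $v_i$, $v_{i+1}$ and the apexes, a capped $T_i$ changes the charge of the group by
\[
\text{(a)}\ \ 1-2\cdot3+1=-4,\qquad
\text{(b)}\ \ 2-2\cdot2+2=0,\qquad
\text{(c)}\ \ 2-2\cdot2=-2.
\]
These changes add, since two capped tetrahedra share no $v_i$. At most two of them occur. So the charge is nonnegative, and it is zero only when (a) occurs twice. In that event the cluster is of type (II).

\smallskip
Every group has trivial stabilizer in $\Gamma$. The total charge on $\TT/\Lambda$ is thus the sum of the charges of one group from each $\Gamma$-orbit. As this total is zero, every group has charge zero.
\end{proof}

\subsection{The proofs of Proposition \ref{nolong} and the main theorem}

\begin{proof}[Proof of Proposition \ref{nolong}]
By \eqref{rel2} and \eqref{rel3},
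\[ s-2h=f_1+f_6+f_7+f_8-f_3-f_4. \]
A cluster of type (I) contributes $-1$ to the right side, and one of type (II) contributes $0$. By Lemma \ref{odd}, the left side is at least $\frac32t_1$. Hence $t_1=0$, and there is no cluster of type (I). By Lemmas \ref{haseven} and \ref{even}, there is a cluster of type (II).

Label its wheel as in the previous proof, with one cap on the face $uv_0v_1$. Reversing the cyclic order if necessary, we may assume that the other cap lies on $T_2$ or $T_3$. Then $T_4$ and $T_5$ carry no caps. The tiles around the edge $uv_5$ are therefore $T_4$, $T_5$, two octahedra, and one odd tetrahedron $T$.

At $v_5$ this edge appears as an obtuse vertex of an even patch $F_2$. At $u$ it appears as an obtuse vertex of an $F_7$ or $F_8$. There it lies on the side of length $2$ that runs from the apex of the cap through $v_0$ to $v_5$. By Proposition \ref{patches}(3), the link of $T$ at $v_5$ has no inner side, while its link at $u$ has one. So $T$ has exactly one inner face, contradicting $t_1=0$.
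\end{proof}

\begin{theorem}\label{main}
Up to mirror image, $12n706$ is the only mixed-platonic knot in $S^3$.
\end{theorem}

\begin{proof}
By Propositions \ref{meridian} and \ref{nolong}, every mixed-platonic knot complement has a short meridian. By Proposition \ref{rigid} they are all isometric, and by Example \ref{boyd} the complement of $12n706$ is one of them. A knot is determined up to mirror image by its complement \cite{GL}.
\end{proof}

\begin{corollary}\label{four}
Exactly four hyperbolic knot complements in $S^3$ decompose into regular ideal polyhedra: those of the figure-eight knot, the two dodecahedral knots, and $12n706$.
\end{corollary}

\begin{proof}
As observed in \cite[Remark 2.3]{MP}, cubes and dodecahedra can be glued only to their own kind, and the dihedral angle of the icosahedron prevents it from occurring at all. So a decomposition with more than one kind of polyhedron is covered by Theorem \ref{main}. A manifold made only of tetrahedra, only of octahedra, or only of cubes is arithmetic, and the figure-eight is the only knot with arithmetic complement \cite{Reid}. The two dodecahedral knot complements are the only ones made of dodecahedra \cite[Theorem 1.1]{HoffDodec}.
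\end{proof}

\begin{corollary}\label{comm}
The complement of $12n706$ is the only knot complement in $S^3$ that is commensurable with a one-cusped mixed-platonic manifold. It has no hidden symmetries.
\end{corollary}

\begin{proof}
The group of such a knot is conjugate into the commensurator of the group of the mixed-platonic manifold. By Fact \ref{known}(2) it preserves a tiling by tetrahedra and octahedra, so Theorem \ref{main} applies. By Fact \ref{known}(2) and Proposition \ref{rigid}, the commensurator of the knot group normalizes it. This means that there are no hidden symmetries.
\end{proof}

\section{Questions}\label{questions}

We have not been able to remove the words ``one-cusped'' from Corollary \ref{comm}. A manifold with one cusp can be commensurable with a mixed-platonic manifold without being mixed-platonic itself \cite[Example 3.10]{MP}. For a knot complement in that position, the meridian need not preserve any peripheral tiling, and our arguments do not apply.

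\begin{question}
Is any knot complement other than that of $12n706$ commensurable with a mixed-platonic manifold that has several cusps?
\end{question}

Lemma \ref{parity} holds as well for knots in integral homology spheres, since it needs only that the meridian generate first homology. The proof of Proposition \ref{meridian}, on the other hand, uses that $S^3$ is simply connected.

\begin{question}
Are there infinitely many mixed-platonic manifolds that are knot complements in integral homology spheres?
\end{question}

\begin{thebibliography}{99}

\bibitem{Adams} C.~Adams, \emph{Waist size for cusps in hyperbolic $3$-manifolds}, Topology \textbf{41} (2002), 257--270.

\bibitem{Agol} I.~Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. \textbf{4} (2000), 431--449.

\bibitem{AR} I.~R.~Aitchison and J.~H.~Rubinstein, \emph{Combinatorial cubings, cusps, and the dodecahedral knots}, in Topology '90, de Gruyter, Berlin, 1992, 17--26.

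\bibitem{MP} E.~Chesebro, M.~Chu, J.~DeBlois, N.~R.~Hoffman, P.~Mondal and G.~S.~Walsh, \emph{Mixed-platonic $3$-manifolds}, Algebr. Geom. Topol. \textbf{26} (2026), 2215--2254; arXiv:2407.01708.

\bibitem{CD} R.~Connelly and W.~Dickinson, \emph{Periodic planar disk packings}, arXiv:1201.5965.

\bibitem{DGH} J.~DeBlois, A.~Gharagozlou and N.~R.~Hoffman, \emph{Knot complements decomposing into prisms}, arXiv:2507.01263.

\bibitem{GHH} O.~Goodman, D.~Heard and C.~Hodgson, \emph{Commensurators of cusped hyperbolic manifolds}, Experiment. Math. \textbf{17} (2008), 283--306.

\bibitem{GL} C.~McA.~Gordon and J.~Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

\bibitem{HoffDodec} N.~R.~Hoffman, \emph{On knot complements that decompose into regular ideal dodecahedra}, Geom. Dedicata \textbf{173} (2014), 299--308; arXiv:1209.1004.

\bibitem{Lackenby} M.~Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. \textbf{140} (2000), 243--282.

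\bibitem{NR} W.~D.~Neumann and A.~W.~Reid, \emph{Arithmetic of hyperbolic manifolds}, in Topology '90, de Gruyter, Berlin, 1992, 273--310.

\bibitem{Reid} A.~W.~Reid, \emph{Arithmeticity of knot complements}, J. London Math. Soc. (2) \textbf{43} (1991), 171--184.

\bibitem{RW} A.~W.~Reid and G.~S.~Walsh, \emph{Commensurability classes of $2$-bridge knot complements}, Algebr. Geom. Topol. \textbf{8} (2008), 1031--1057.

\bibitem{Thurston} W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\bibitem{Lattices} \emph{Translation lattices and normal forms for tilings of the plane by regular polygons}, preprint, arXiv:2612.51025.

\end{thebibliography}

\end{document}
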